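# A short proof of global null controllability for stochastic semilinear heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Santamaría, Le Balc'h and Peralta proved that forward and backward stochastic heat equations with globally Lipschitz nonlinearities are null controllable in any time. We give a short proof of both theorems. Ekeland's variational principle turns null controllability of the linearized equations into approximate null controllability of the nonlinear equation, at a cost independent of the tolerance. Repeating this on shrinking time intervals brings the state exactly to zero. The linear equations are reduced to the classical deterministic Carleman estimate, which is proved in a short appendix.

## 1. The theorems

Let $D\subset\mathbb R^N$ be a bounded connected open set with sufficiently smooth boundary. Let $D_0\subset D$ be open and nonempty, with indicator function $\chi$. Let $W$ be a real Brownian motion and $(\mathcal F_t)$ its augmented natural filtration. "Adapted" means progressively measurable. For $I=[t_0,t_1]$, put
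$$X_t=L^2(\Omega,\mathcal F_t;L^2(D)),\qquad \mathcal L_I=\{F\in L^2(\Omega\times I;L^2(D)) : F\text{ is adapted}\}.$$
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(D)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in all free variables, including $\omega$. Thus $\|\xi\|^2=\mathbb E\int_D\xi^2$ on $X_t$, and $\|F\|^2=\mathbb E\int_I\int_D F^2$ on $\mathcal L_I$.

All equations carry homogeneous Dirichlet conditions. States are adapted and belong to $L^2(\Omega;C(I;L^2(D)))\cap L^2(\Omega\times I;H^1_0(D))$. The nonlinearities may depend on $(\omega,t,x)$ in any measurable adapted way. We omit these variables from the notation.

**Theorem A (forward equation).** *Suppose that, for every $(\omega,t,x)$, the functions $f,g:\mathbb R\to\mathbb R$ are $L$-Lipschitz and vanish at $0$. For every $T>0$ and $y_0\in X_0$ there are $h,H\in\mathcal L_{[0,T]}$ such that the solution of*
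$$dy=(\Delta y+f(y)+\chi h)\,dt+(g(y)+H)\,dW,\qquad y(0)=y_0,\tag{1}$$
*satisfies $y(T)=0$ almost surely.*

**Theorem B (backward equation).** *Suppose that, for every $(\omega,t,x)$, the function $f:\mathbb R^2\to\mathbb R$ is $L$-Lipschitz in each variable and vanishes at $(0,0)$. For every $T>0$ and $y_T\in X_T$ there is $h\in\mathcal L_{[0,T]}$ such that the solution $(y,Y)$, with $Y\in\mathcal L_{[0,T]}$, of*
$$dy=(-\Delta y+f(y,Y)+\chi h)\,dt+Y\,dW,\qquad y(T)=y_T,\tag{2}$$
*satisfies $y(0)=0$ almost surely.*

These are the two main theorems of Hernández-Santamaría, Le Balc'h and Peralta [HLP], under the same hypotheses. As in [HLP], the control in (1) is the pair $(h,H)$. Huang and Liu [HL] have shown that $H$ cannot be dropped in general, even for linear equations.

### Previous proofs

Tang and Zhang [TZ] treated linear equations by stochastic Carleman estimates, following earlier work of Barbu, Răşcanu and Tessitore [BRT]. They left the semilinear case open, because the compactness used in the deterministic fixed point argument fails for random processes.

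The proof of Theorem A in [HLP] has three stages:

1. a new two-parameter Carleman estimate for backward stochastic equations, with a weight that does not degenerate at $t=0$;
2. a weighted controllability theorem with source terms, obtained by penalization and a weak limit, with explicit dependence on both parameters;
3. a contraction argument in the weighted space.

The later semilinear results that I know for these systems also rest on new stochastic Carleman estimates and a fixed point. See [ZXL] for gradient terms and [LPP] for semi-discrete equations.

Recently Lü and Wang [LW] simplified the *linear* forward theorem. They control each sample path and then take conditional expectations. This does not extend directly to (1), since conditional expectation does not commute with $f$.

### What is new

The new part is the passage from linear to semilinear equations, in §§3.2–3.3. It uses only an energy estimate and the fact that the linearized equations are null controllable at a uniformly bounded cost. It needs no weights, no controllability with source terms, and no information on how the cost depends on $L$ or on the time.

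All three stages above therefore disappear. The proof of Theorem A uses no stochastic Carleman estimate and no theory of backward stochastic PDEs. The same nonlinear argument proves Theorem B. We do not recover the auxiliary weighted estimates of [HLP], which are not part of these theorems.

The linear statements, Lemmas 1 and 4, are known. We prove them anyway, so that no stochastic controllability or observability result is assumed.

## 2. Standard tools

The letter $C$ denotes constants that depend only on $D$, $D_0$, $L$ and the length of $I$. Besides Itô's formula and the martingale representation theorem, we use three classical facts.

**Well-posedness** (see [LZ]). Equations (1) and (2) have unique solutions on any interval $I$, for data in $X_{t_0}$ and $X_{t_1}$ respectively. This remains true with any $F\in\mathcal L_I$ in place of $\chi h$. By Itô's formula and Gronwall's lemma, the solutions of
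$$dy=(\Delta y+f(y)+F)\,dt+G\,dW,\qquad y(t_0)=\xi,$$
for two sets of data in $X_{t_0}\times\mathcal L_I\times\mathcal L_I$ satisfy
$$\sup_{t\in I}\|y(t)-\tilde y(t)\|\le C\big(\|\xi-\tilde\xi\|+\|F-\tilde F\|+\|G-\tilde G\|\big).\tag{3}$$
The same bound, without the last term, holds for $dy=(-\Delta y+f(y,Y)+F)\,dt+Y\,dW$, $y(t_1)=\xi$.

**Deterministic observability** ([FI]; proved in the Appendix). If $|a(t,x)|\le L$ and $-q_t=\Delta q+aq$ on $I\times D$, with $q(t_1)\in L^2(D)$, then
$$\int_D q(t_0)^2\le C\int_I\int_{D_0}q^2.\tag{4}$$

**Ekeland's principle** [E1]. Let $J$ be continuous and bounded below on a complete metric space. For every point $p_0$ and every $\delta>0$, there is a point $p$ with $J(p)\le J(p_0)$ and
$$J(p')\ge J(p)-\delta\,d(p,p')\quad\text{for all }p'.\tag{5}$$

## 3. Proof of Theorem A

We may assume that $g=0$. Indeed, suppose that $(h,H)$ works for $g=0$, with trajectory $y$. Then $(h,H-g(y))$ is admissible and produces the same trajectory in (1). So we consider
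$$dy=(\Delta y+f(y)+\chi h)\,dt+H\,dW,\qquad y(t_0)=\xi,\tag{6}$$
with control $u=(h,H)\in\mathcal L_I\times\mathcal L_I$.

### 3.1 The linear equation

The following result is due to Tang and Zhang [TZ]. The idea of projecting a pathwise control is that of Lü and Wang [LW].

**Lemma 1.** *For each $I$ there is $K_I\ge1$ with the following property. For every adapted $a(\omega,t,x)$ with $|a|\le L$ and every $\xi\in X_{t_0}$, there is a control with $\|(h,H)\|\le K_I\|\xi\|$ such that the solution of*
$$dz=(\Delta z+az+\chi h)\,dt+H\,dW,\qquad z(t_0)=\xi,$$
*satisfies $z(t_1)=0$.*

*Proof.* We first ignore adaptedness. For $\eta\in L^2(\Omega\times D)$, solve $-q_t=\Delta q+aq$, $q(t_1)=\eta$, separately for each $\omega$. The solution is measurable in $\omega$, being a limit of Picard iterates. Taking expectations in (4) shows that
$$\chi q\longmapsto-\mathbb E\langle\xi,q(t_0)\rangle$$
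is a well-defined linear form of norm at most $C\|\xi\|$ on a subspace of $L^2(\Omega\times I\times D)$. It is therefore represented by some $k\in L^2(\Omega\times I\times D)$ with $\|k\|\le C\|\xi\|$.

For each $\omega$, solve
$$w_t=\Delta w+F,\qquad F=aw+\chi k,\qquad w(t_0)=\xi.$$
For every $\eta$ we have
$$\mathbb E\langle w(t_1),\eta\rangle=\mathbb E\langle\xi,q(t_0)\rangle+\mathbb E\int_I\langle k,\chi q\rangle\,dt=0,$$
so $w(t_1)=0$. The usual energy estimate gives $\|w\|+\|\nabla w\|+\|F\|\le C\|\xi\|$.

Now let a hat denote orthogonal projection onto the adapted processes, so that $\hat w(t)=\mathbb E[w(t)\mid\mathcal F_t]$ for almost every $t$. Put $h=\hat k$. Then $\|h\|\le C\|\xi\|$, and $\hat F=a\hat w+\chi h$ because $a$ is adapted.

To find $H$, take an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_j=\lambda_je_j$, and denote coordinates by a subscript $j$. We have $w_j(t)=-\int_t^{t_1}(F_j-\lambda_jw_j)\,d\sigma$. With $B_j=\hat F_j-\lambda_j\hat w_j$, the tower property gives
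$$\mathbb E[w_j(t)\mid\mathcal F_t]=\int_{t_0}^tB_j\,d\sigma-\mathbb E\Big[\int_{t_0}^{t_1}B_j\,d\sigma\,\Big|\,\mathcal F_t\Big].$$
The last term is a square-integrable martingale. By martingale representation, $\hat w_j$ has a continuous version satisfying
$$d\hat w_j=(\hat F_j-\lambda_j\hat w_j)\,dt+H_j\,dW,\qquad \hat w_j(t_0)=\xi_j,\quad \hat w_j(t_1)=0,\tag{7}$$
for some adapted square-integrable $H_j$. Itô's formula for $\hat w_j^2$ yields
$$\|H_j\|^2=-\mathbb E\xi_j^2+2\,\mathbb E\int_I(\lambda_j\hat w_j^2-\hat w_j\hat F_j)\,dt\le(2\lambda_j+1)\|w_j\|^2+\|F_j\|^2.$$
Hence $H=\sum_jH_je_j$ belongs to $\mathcal L_I$, and
$$\|H\|^2\le2\|\nabla w\|^2+\|w\|^2+\|F\|^2\le C\|\xi\|^2.$$

Finally, let $z$ solve $dz=(\Delta z+\hat F)\,dt+H\,dW$, $z(t_0)=\xi$. Its coordinates solve the initial value problems in (7), so $z_j=\hat w_j$ for all $j$. Therefore $z(t_1)=0$ and $\hat F=az+\chi h$. ∎

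### 3.2 Approximate control at a fixed cost

We move the initial datum along $\theta\xi$, from $\theta=0$ to $\theta=1$. At each stage we correct the control by a null control of the linearized equation, so that the final state does not move to first order. The next lemma makes this precise. It is a variant of Ekeland's argument for inverse function theorems [E2].

**Lemma 2.** *Let $U,X$ be Banach spaces, let $M\ge0$, and let $\Phi:[0,1]\times U\to X$ be continuous with $\Phi(0,0)=0$. Suppose that for every $\theta<1$ and $u\in U$ there is $v\in U$ with $\|v\|\le M$ and*
$$\|\Phi(\theta+r,u+rv)-\Phi(\theta,u)\|=o(r)\qquad(r\downarrow0).$$
*Then for every $\varepsilon>0$ there is $u$ with $\|u\|\le M$ and $\|\Phi(1,u)\|\le\varepsilon$.*

*Proof.* The set $\mathcal C=\{(\theta,u)\in[0,1]\times U:\|u\|\le M\theta\}$ is complete for the distance $|\theta-\theta'|+\|u-u'\|$. Apply Ekeland's principle on $\mathcal C$ with
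$$J(\theta,u)=\|\Phi(\theta,u)\|-\varepsilon\theta,\qquad p_0=(0,0),\qquad\delta=\frac{\varepsilon}{2(1+M)}.$$
The resulting point $(\theta,u)$ satisfies $\|\Phi(\theta,u)\|\le\varepsilon\theta$.

Suppose that $\theta<1$, and take $v$ as in the hypothesis. For small $r>0$, the point $(\theta+r,u+rv)$ lies in $\mathcal C$, at distance at most $(1+M)r$ from $(\theta,u)$. Then (5) gives
$$-\tfrac12\varepsilon r\le J(\theta+r,u+rv)-J(\theta,u)=-\varepsilon r+o(r),$$
which is impossible. Hence $\theta=1$. ∎

**Lemma 3.** *For every $I$, $\xi\in X_{t_0}$ and $\varepsilon>0$, there is a control with $\|u\|\le K_I\|\xi\|$ such that the solution of (6) satisfies $\|y(t_1)\|\le\varepsilon$.*

*Proof.* Suppose first that $f$ is $C^1$ in the state variable. Let $\Phi(\theta,u)\in X_{t_1}$ be the final state of (6) for the datum $\theta\xi$ and the control $u$. Then $\Phi$ is continuous by (3), and $\Phi(0,0)=0$ because $f(0)=0$.

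Fix $(\theta,u)$ with $\theta<1$, and let $y$ be its trajectory. Lemma 1 with $a=f'(y)$ gives a control $v$ with $\|v\|\le K_I\|\xi\|$, whose linear trajectory $z$ goes from $\xi$ to $0$. The process $y+rz$ solves (6) with datum $(\theta+r)\xi$, control $u+rv$, and the additional drift
$$R_r=f(y)+rf'(y)z-f(y+rz).$$
Its final value is $y(t_1)=\Phi(\theta,u)$. So (3) gives
$$\|\Phi(\theta+r,u+rv)-\Phi(\theta,u)\|\le C\|R_r\|.$$
Now $R_r/r\to0$ pointwise and $|R_r/r|\le2L|z|$. By dominated convergence, $\|R_r\|=o(r)$. Lemma 2, with $M=K_I\|\xi\|$, gives the required control.

For general $f$, set
$$f_\delta(\alpha)=\frac1\delta\int_0^\delta\big(f(\alpha+\sigma)-f(\sigma)\big)\,d\sigma.\tag{8}$$
This function is $C^1$, is $L$-Lipschitz, vanishes at $0$, and satisfies $|f_\delta-f|\le L\delta$. Take the control just constructed for $f_\delta$, with tolerance $\varepsilon/2$. Its trajectory solves (6) with an additional drift bounded by $L\delta$. By (3), the same control used in (6) gives $\|y(t_1)\|\le\varepsilon/2+C\delta$. Choose $\delta$ so that $C\delta\le\varepsilon/2$. ∎

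### 3.3 From approximate to exact control

We use infinitely many time intervals, as Lebeau and Robbiano do [LR]. The cost in Lemma 3 does not depend on $\varepsilon$, so on each interval we can make the state small enough to pay for the next one.

If $y_0=0$, take the zero control. Otherwise put
$$T_n=(1-2^{-n})T,\qquad I_n=[T_n,T_{n+1}],\qquad K_n=K_{I_n}.$$
Starting from $y(T_0)=y_0$, apply Lemma 3 successively on $I_0,I_1,\dots$ to obtain controls $u_n$ with
$$\|u_n\|\le K_n\|y(T_n)\|,\qquad\|y(T_{n+1})\|\le\frac{2^{-n-1}}{K_{n+1}}\,\|y_0\|.$$
Then $\|u_n\|\le2^{-n}\|y_0\|$ for $n\ge1$. The control $u$ equal to $u_n$ on each $[T_n,T_{n+1})$ is therefore adapted, and $\|u\|\le(K_0+1)\|y_0\|$.

By uniqueness, the solution on $[0,T]$ with control $u$ agrees with the pieces just constructed. It is continuous in mean square, so
$$\|y(T)\|=\lim_{n\to\infty}\|y(T_n)\|=0.$$
This proves Theorem A. ∎

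## 4. Proof of Theorem B

Only the linear step needs a different argument. We use the classical estimate behind (4), which is also proved in the Appendix.

**Deterministic Carleman estimate** [FI]. *There are a strictly negative function $\phi\in C^4(\overline D)$ and constants $C,s_0$, depending only on $D$, $D_0$ and $|I|$, with the following property. For $s\ge s_0$, put*
$$\gamma(t)=\frac{s}{(t-t_0)(t_1-t)},\qquad\rho=e^{\gamma\phi}.$$
*Let $p\in L^2(I\times D)$. Suppose that $p\in L^2(I';H_0^1(D))$ and $p_t-\Delta p\in L^2(I'\times D)$ for every compact interval $I'\subset(t_0,t_1)$. Then*
$$\iint_{I\times D}\gamma^3\rho^2p^2\le C\iint_{I\times D}\rho^2\big(|p_t-\Delta p|^2+\gamma^3\chi p^2\big).\tag{9}$$

Since $\gamma\ge4s/|I|^2$, we may assume that $s\ge1$ and $\gamma\ge1$.

Liu [Liu] deduced the stochastic estimate needed below from (9) by duality. We deduce it by subtracting a damped stochastic convolution.

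**Lemma 4.** *For each $I$ there is $K_I\ge1$ with the following property. For all adapted $a,b$ bounded by $L$ and every $\xi\in X_{t_1}$, there is $h\in\mathcal L_I$ with $\|h\|\le K_I\|\xi\|$ such that the solution of*
$$dz=(-\Delta z+az+bZ+\chi h)\,dt+Z\,dW,\qquad z(t_1)=\xi,$$
*satisfies $z(t_0)=0$.*

*Proof.* Let $q$ solve $dq=(\Delta q-aq)\,dt-bq\,dW$, with arbitrary $q(t_0)\in X_{t_0}$. Itô's formula gives
$$\mathbb E\langle z(t_0),q(t_0)\rangle=\mathbb E\langle\xi,q(t_1)\rangle-\mathbb E\int_I\langle h,\chi q\rangle\,dt.$$
It is enough to prove
$$\|q(t_1)\|\le C\|\chi q\|.\tag{10}$$
Indeed, we can then choose $h\in\mathcal L_I$, of norm at most $C\|\xi\|$, to represent the form $\chi q\mapsto\mathbb E\langle\xi,q(t_1)\rangle$.

Put $\varrho=\gamma\rho$. This weight tends to $0$ uniformly at both ends of $I$. Since $|\gamma'|\le C\gamma^2$, there is $\kappa\ge1$, independent of $s$, such that
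$$\varrho\varrho_t+|\nabla\varrho|^2\le(\kappa-1)\gamma^2\varrho^2.$$
Define
$$\psi(t)=-\int_{t_0}^t\exp\Big(-\kappa\int_\sigma^t\gamma^2\Big)\,e^{(t-\sigma)\Delta}(bq)(\sigma)\,dW(\sigma).$$
Then $\sup_t\|\psi(t)\|\le L\|q\|$, and on compact subintervals of $(t_0,t_1)$ we have
$$d\psi=(\Delta\psi-\kappa\gamma^2\psi)\,dt-bq\,dW.$$
Itô's formula and the identity $\nabla\psi\cdot\nabla(\varrho^2\psi)=|\nabla(\varrho\psi)|^2-|\nabla\varrho|^2\psi^2$ give
$$\frac{d}{dt}\,\mathbb E\int_D\varrho^2\psi^2\le\mathbb E\int_D\big(-2\gamma^2\varrho^2\psi^2+L^2\varrho^2q^2\big).$$
Integrating over $I$, we obtain
$$\|\gamma^2\rho\psi\|\le L\|\gamma\rho q\|.\tag{11}$$

The difference $p=q-\psi$ has no noise term, and satisfies $p_t-\Delta p=-aq+\kappa\gamma^2\psi$. Apply (9) to $p$ for almost every $\omega$ and take expectations. Using $q=p+\psi$, $\gamma\ge1$ and (11), we get
$$\begin{aligned}\|\gamma^{3/2}\rho q\|&\le C\big(\|\rho q\|+\|\gamma^2\rho\psi\|+\|\gamma^{3/2}\rho\chi q\|\big)\\&\le C\big(\|\gamma\rho q\|+\|\gamma^{3/2}\rho\chi q\|\big),\end{aligned}$$
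with $C$ independent of $s$. Fix $s$ so large that the term $C\|\gamma\rho q\|$ is absorbed by the left side.

The weight $\gamma^{3/2}\rho$ is bounded, and it is bounded away from zero on $I'\times D$, where $I'$ is the middle half of $I$. Hence $\int_{I'}\|q(t)\|^2dt\le C\|\chi q\|^2$. The energy estimate $\|q(t_1)\|\le C\|q(t)\|$ now gives (10). ∎

*Proof of Theorem B.* Fix $I$ and $\xi\in X_{t_1}$, and suppose first that $f$ is $C^1$ in $(y,Y)$. Let $(y,Y)$ solve the equation in (2) on $I$, with $y(t_1)=\theta\xi$ and control $h$. Put $\Phi(\theta,h)=y(t_0)$. This map is continuous and vanishes at $(0,0)$.

Lemma 4 with $(a,b)=(\partial_yf,\partial_Yf)(y,Y)$ gives a control $v$ with $\|v\|\le K_I\|\xi\|$, and a pair $(z,Z)$ with $z(t_1)=\xi$ and $z(t_0)=0$. The pair $(y+rz,Y+rZ)$ solves the nonlinear equation with datum $(\theta+r)\xi$, control $h+rv$, and the additional drift
$$R_r=f(y,Y)+r(az+bZ)-f(y+rz,Y+rZ).$$
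Since $|R_r/r|\le2L(|z|+|Z|)$ and $R_r/r\to0$ pointwise, we again have $\|R_r\|=o(r)$. By the backward form of (3), Lemma 2 applies. So for every $\varepsilon>0$ there is $h$ with
$$\|h\|\le K_I\|\xi\|,\qquad\|y(t_0)\|\le\varepsilon.\tag{12}$$
For general $f$, replace the average in (8) by the average over $\sigma\in[0,\delta]^2$. The resulting $f_\delta$ is $C^1$, satisfies the hypotheses of Theorem B, and is within $2L\delta$ of $f$. As in Lemma 3, (12) follows for $f$.

We may assume that $y_T\ne0$. Put $T_n=2^{-n}T$, $I_n=[T_{n+1},T_n]$ and $K_n=K_{I_n}$. Apply (12) successively on $I_0,I_1,\dots$, with datum $y(T_n)\in X_{T_n}$ and tolerance $2^{-n-1}\|y_T\|/K_{n+1}$. The concatenated control is adapted and has norm at most $(K_0+1)\|y_T\|$. By uniqueness and continuity, its solution satisfies $\|y(0)\|=\lim_n\|y(T_n)\|=0$. ∎

## Appendix. The deterministic estimates

Estimates (4) and (9) are due to Fursikov and Imanuvilov. For completeness we give a compact form of their argument. Like [HLP], we start from the function constructed in [FI, Lemma 1.1]: there is $\beta\in C^4(\overline D)$ with $\beta>0$ in $D$, $\beta=0$ on $\partial D$, and $\nabla\beta\ne0$ on $\overline D\setminus D_0$.

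**The weight.** Choose $\zeta\in C_c^\infty(D_0)$, nonnegative and positive at the critical points of $\beta$. Put
$$\phi=e^{\mu\beta}-2e^{\mu\max\beta},\qquad m=\mu^2e^{\mu\beta}(|\nabla\beta|^2+\zeta).$$
Then $\phi<0$ on $\overline D$, and the outward normal derivative satisfies $\partial_\nu\phi\le0$. Also,
$$\nabla^2\phi=\mu^2e^{\mu\beta}\big(\nabla\beta\otimes\nabla\beta+\mu^{-1}\nabla^2\beta\big).$$
Define $c=2\nabla^2\phi(\nabla\phi,\nabla\phi)-m|\nabla\phi|^2$. Outside $D_0$ it equals $\mu^4e^{3\mu\beta}(|\nabla\beta|^4+O(1/\mu))$. Since $|\nabla\beta|^2+\zeta>0$ on $\overline D$, we can fix $\mu$ so large that, for some $c_0>0$,
$$2\nabla^2\phi+m\,\mathrm{Id}\ge0\quad\text{and}\quad c\ge c_0-C\chi\qquad\text{on }\overline D.\tag{13}$$

**Proof of (9).** We may assume that $p$ vanishes near $t_0$ and $t_1$. To see this, multiply $p$ by time cutoffs $0\le\vartheta_n\le1$ that equal $1$ at distance at least $1/n$ from the endpoints and satisfy $|\vartheta_n'|\le Cn$. The resulting error tends to zero, because $\rho\vartheta_n'\to0$ uniformly. Parabolic regularity then gives $p\in H^1(I;L^2)\cap L^2(I;H^2\cap H_0^1)$, which justifies the integrations by parts below.

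Put $w=\rho p$ and $V=\gamma^2|\nabla\phi|^2+\gamma'\phi$. Then $\rho(p_t-\Delta p)=Sw+Aw$, where
$$Sw=-\Delta w-Vw,\qquad Aw=w_t+2\gamma\nabla\phi\cdot\nabla w+\gamma(\Delta\phi)w.$$
Integration by parts on $I\times D$ gives
$$\begin{aligned}\iint Sw\,Aw={}&\iint2\gamma\nabla^2\phi(\nabla w,\nabla w)-\int_I\int_{\partial D}\gamma\,\partial_\nu\phi\,|\partial_\nu w|^2\\&+\iint\Big(\tfrac12V_t+\gamma\nabla\phi\cdot\nabla V-\tfrac12\gamma\Delta^2\phi\Big)w^2,\\[4pt]\iint Sw\,\gamma mw={}&\iint\gamma m|\nabla w|^2-\iint\gamma\Big(mV+\tfrac12\Delta m\Big)w^2.\end{aligned}$$
Add these identities. The boundary contribution is nonnegative, and so is the sum of the gradient terms, by (13). For $s\ge1$, each of $\gamma$, $\gamma^2$, $|\gamma\gamma'|$ and $|\gamma''|$ is at most $C\gamma^3/s$. So the total coefficient of $w^2$ is $\gamma^3(c+O(1/s))$. On the other hand,
$$Sw\,(Aw+\gamma mw)\le\tfrac14(Sw+Aw+\gamma mw)^2\le\tfrac12\rho^2|p_t-\Delta p|^2+\tfrac12\gamma^2m^2w^2.$$
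Therefore
$$\iint\big(c_0-C\chi-C/s\big)\gamma^3w^2\le\tfrac12\iint\rho^2|p_t-\Delta p|^2,$$
which gives (9) for large $s$. ∎

**Proof of (4).** The function $p(t)=q(t_0+t_1-t)$ satisfies $|p_t-\Delta p|\le L|p|$. Fix $s$ so large that this term is absorbed by the left side of (9). With $I'$ the middle half of $I$, we get $\int_{I'}\int_Dp^2\le C\int_I\int_{D_0}p^2$. The energy estimate $\int_Dp(t_1)^2\le C\int_Dp(t)^2$ then gives (4). ∎
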